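\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\dop}{C_{\rm dop}}
\newcommand{\tr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global solutions to a spin energy-transport model]{Global weak solutions to a
spin energy-transport model with self-consistent electric field}
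\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The existence of global-in-time weak solutions is proved for a spin energy-transport
model of J\"ungel, Shpartko, and Zamponi, for which only a time-discrete version
without electric field had been solved. The result includes drift, Joule heating,
spin precession and relaxation, and the coupling to the Poisson equation. It holds
for large data, possibly with initial vacuum, in Lipschitz domains in up to three
dimensions with mixed boundary conditions far from equilibrium. It appears to be
new even in the spinless case. The proof relies on separate entropies for low and
high temperatures and on a variational inequality that is compatible with all
of them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Energy-transport equations describe the flow of electrons in a semiconductor when
their temperature is one of the unknowns \cite{BeDe96,Jue09}. In a ferromagnetic
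material, the spin has to be resolved as well, and the densities become Hermitian
$2\times2$ matrices. A general model of this type is due to Ben Abdallah and El Hajj
\cite{BeEl09}, and three explicit closures were obtained by J\"ungel, Shpartko, and
Zamponi \cite{JSZ16}. The goal of this paper is the global existence analysis of the
second closure, which is the subject of the existence theorem in \cite{JSZ16}.

The unknowns are the charge density $n$, the energy density $W_0$, the spin-vector
energy density $\vec W$, and the electric potential $V$. They solve
\cite[Section 4.2]{JSZ16}
\begin{align}
 & \pa_t n-\diver\big(\tfrac23\na W_0+n\na V\big)=0, \label{1.n}\\
 & \pa_t W_0-\diver\big(\na Z_0+\tfrac53W_0\na V\big)
   =\big(\tfrac23\na W_0+n\na V\big)\cdot\na V, \label{1.w0}\\
 & \pa_t\vec W-\diver\big(\na\vec Z+\tfrac53\vec W\na V\big)
   =\big(\tfrac23\na\vec W+\vec n\na V\big)\cdot\na V
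   -\vec\Omega\times\vec W-\frac{\vec W}{\tau_{\rm sf}}, \label{1.w}\\
 & -\Delta V=\gamma(n-\dop)\quad\mbox{in }\dom,\ t>0. \label{1.V}
\end{align}
Here $\vec\Omega(x)$ is the magnetization, $\tau_{\rm sf}$ the spin-flip time,
$\dop(x)$ the doping profile, and $\gamma=\lambda_D^{-2}$ with the scaled Debye length
$\lambda_D$. With $W_\pm=W_0\pm|\vec W|$, the closure relations are
\begin{gather*}
 Z_0=\frac{5}{18n}\big(W_+^{3/5}+W_-^{3/5}\big)\big(W_+^{7/5}+W_-^{7/5}\big),\\
 \vec Z=\frac{5}{18n}\big(W_+^{3/5}+W_-^{3/5}\big)\big(W_+^{7/5}-W_-^{7/5}\big)
 \frac{\vec W}{|\vec W|},\qquad
 \vec n=n\,\frac{W_+^{3/5}-W_-^{3/5}}{W_+^{3/5}+W_-^{3/5}}\frac{\vec W}{|\vec W|}.
\end{gather*}
The boundary consists of contacts $\Gamma_D$ and an insulating part $\Gamma_N$ with
exterior normal $\nu$:
\begin{equation}\label{1.bc}
\begin{aligned}
 & (n,W_0,\vec W,V)=(n^D,W_0^D,\vec W^D,V^D)\quad\mbox{on }\Gamma_D,\\
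 & \pa_\nu W_0=\pa_\nu Z_0=\pa_\nu V=0,\quad \pa_\nu\vec Z=0\quad\mbox{on }\Gamma_N,\\
 & (n,W_0,\vec W)(0)=(n^0,W_0^0,\vec W^0)\quad\mbox{in }\dom.
\end{aligned}
\end{equation}

In \cite[Section 6]{JSZ16}, an implicit Euler step for \eqref{1.n}--\eqref{1.w} is
solved when $\na V=0$, $\vec\Omega=0$, and $\Gamma_N=\emptyset$. The estimates
there are not sufficient to let the step size tend to zero. More is known for
$\vec W=0$. With electric field, there are existence results for uniformly positive
definite diffusion matrices \cite{DGJ97}, near equilibrium \cite{ChHs03,CHL04}, and
for a simplified temperature equation \cite{JPR13}. For large data and the physical,
degenerate coefficients, the closest result is that of Zamponi and J\"ungel
\cite{ZaJu15}. They construct global weak solutions to a family of spinless models
with energy relaxation but without electric field, and they point out that their
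method does not handle the drift term. The later results \cite{FJSZ20} on a gas in a
heat-conducting background and \cite{FHKM20} on energy-reaction-diffusion systems
do not involve a field either. Spin transport with a field has been analyzed at
constant temperature; see, e.g., \cite{JNS15}.

We obtain the following results:
\begin{itemize}
\item The time-continuous problem \eqref{1.n}--\eqref{1.bc} has a global weak solution.
No term is dropped and no smallness condition is imposed.
\item The class of initial data contains that of \cite{JSZ16}. It allows for vacuum,
full spin polarization, and temperatures that are unbounded above and not
bounded away from zero.
\item For $\vec W=0$, we obtain what is, to our knowledge, the first large-data
existence theorem for a degenerate, kinetically derived energy-transport model
coupled to the Poisson equation.
\end{itemize}

The results and the key ideas are stated in Section \ref{sec.main}. Section
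\ref{sec.ent} contains the pointwise entropy inequalities, and Section \ref{sec.apr}
turns them into integral estimates. The existence theorem is proved in Section
\ref{sec.ex}.

\section{Main results}\label{sec.main}

\subsection{Matrix formulation}

Let $\HH$ be the space of Hermitian $2\times2$ matrices, $I$ the unit matrix,
$\vec\sigma$ the vector of Pauli matrices, and $\tr{A}=\frac12\operatorname{tr}A$.
We set $W=W_0I+\vec W\cdot\vec\sigma$, which has the eigenvalues $W_\pm$, and
$u=(n,W)$. For $\phi=(\phi_1,\Phi)\in\R\times\HH$, we write
$u\cdot\phi=n\phi_1+\tr{W\Phi}$. If $n>0$, $W\ge0$, and $W\neq0$, we define
\begin{gather*}
 P=\tfrac23W,\quad K=\bigg(\frac{n}{\tr{P^{3/5}}}\bigg)^{5/2},\quad
 \Theta=\bigg(\frac PK\bigg)^{2/5},\quad N=K\Theta^{3/2},\quad Q=K\Theta^{7/2},\\
 p=\tr{P},\quad q=\tr{Q},\quad T=p/n .
\end{gather*}
Then $P=K\Theta^{5/2}$, $N=nI+\vec n\cdot\vec\sigma$,
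$\frac52Q=Z_0I+\vec Z\cdot\vec\sigma$, and $T$ is the temperature. In the vacuum state
$u=0$, we set $P=N=Q=0$. With $E=\na V$ and
${\mathcal L}W=(\vec\Omega\times\vec W+\vec W/\tau_{\rm sf})\cdot\vec\sigma$,
equations \eqref{1.n}--\eqref{1.w} become
$$
 \pa_tn=\diver(\na p+nE),\qquad
 \pa_tW=\tfrac52\diver(\na Q+PE)+(\na P+NE)\cdot E-{\mathcal L}W.
$$
Their weak formulation involves the expressions
\begin{align*}
 \A(u,E;\phi)&=(\na p+nE)\cdot\na\phi_1+\tfrac52\tr{(\na Q+PE)\cdot\na\Phi}
  -\tr{(\na P+NE)\Phi}\cdot E,\\
 \fa(u;\phi)&=\int_\dom\big(\A(u,E;\phi)+\tr{({\mathcal L}W)\Phi}\big)dx,
\end{align*}
where in $\fa$ the field $E$ is determined by $n$ through \eqref{1.V}.

\subsection{Global existence}

We impose the following assumptions.
\begin{itemize}
\item[(A1)] $\dom\subset\R^d$ ($d\le3$) is a bounded Lipschitz domain,
$\Gamma_D\subset\pa\dom$ has positive surface measure, and
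$\Gamma_N=\pa\dom\setminus\Gamma_D$. We write $H^1_D$ for the $H^1(\dom)$ functions
whose trace vanishes on $\Gamma_D$.
\item[(A2)] $\gamma\ge0$, $0<\tau_{\rm sf}\le\infty$, and
$\dop,\vec\Omega\in L^\infty(\dom)$.
\item[(A3)] $n^D,W^D,V^D\in H^1(\dom)\cap L^\infty(\dom)$, $\inf_\dom n^D>0$, and
$\inf_\dom(W_0^D-|\vec W^D|)>0$.
\item[(A4)] $n^0,W^0\in L^1(\dom)$, $n^0\ge0$, $|\vec W^0|\le W_0^0$,
$\{n^0=0\}=\{W_0^0=0\}$, and
$$\int_{\{n^0>0\}}\frac{(n^0)^{8/3}}{W_0^0}\,dx<\infty.$$
\end{itemize}

\begin{theorem}[Global existence]\label{thm.ex}
Let {\rm(A1)--(A4)} hold. Then there exist $u=(n,W)$ and $V$, defined in
$\dom\times(0,\infty)$, and a number $s>1$ with the following properties.

{\rm(i)} It holds that $n\ge0$, $|\vec W|\le W_0$, and $\{n=0\}=\{W_0=0\}$ up to null
sets. For all $0<t_0<t_*<\infty$,
\begin{align*}
 & n\in L^\infty(0,t_*;L^{4/3}(\dom)),\quad W\in L^\infty(0,t_*;L^1(\dom)),\quad
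   V\in L^\infty(0,t_*;H^1(\dom)),\\
 & n^{5/6},\ \sqrt{W_0}\in L^2(0,t_*;H^1(\dom)),\quad
   Q,\ n|\na V|^2\in L^1(\dom\times(0,t_*)),\\
 & n,\ W,\ Q\in L^s(t_0,t_*;W^{1,s}(\dom)),\quad
   \na W\cdot\na V\in L^1(\dom\times(t_0,t_*)).
\end{align*}

{\rm(ii)} For a.e.\ $t>0$, the traces of $n,W,Q,V$ on $\Gamma_D$ are
$n^D,W^D,Q(u^D),V^D$, and
\begin{equation}\label{2.poisson}
 \int_\dom\na V\cdot\na\varphi\,dx=\gamma\int_\dom(n-\dop)\varphi\,dx
 \quad\mbox{for all }\varphi\in H^1_D.
\end{equation}
For every Lipschitz function $\phi$ with compact support in
$\overline\dom\times(0,\infty)$ that vanishes on $\Gamma_D$,
\begin{equation}\label{2.weak}
 \int_0^\infty\int_\dom u\cdot\pa_t\phi\,dxdt=\int_0^\infty\fa(u;\phi)\,dt.
\end{equation}

{\rm(iii)} It holds that $u(t)\to u^0$ in the sense of distributions as $t\to0$.

If $\vec W^0=\vec W^D=0$, the solution can be chosen such that $\vec W=0$.
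\end{theorem}

The choice $\gamma=0$, $V^D=0$, $\vec\Omega=0$, $\Gamma_N=\emptyset$ gives the
time-continuous version of the problem solved in \cite{JSZ16}.\footnote{The factor
$8/15$ printed in the time-discrete energy equation of \cite{JSZ16} should read
$5/18$, as in the derivation and in the existence proof there.} The hypotheses on the
initial data made there include $n^0,W_0^0\in L^2(\dom)$, $n^0>0$,
$\inf_\dom W_0^0/n^0>0$, and $|\vec W^0|<W_0^0$. They imply (A4). The last
statement of the theorem yields the following result.

\begin{corollary}[Spinless model]\label{coro}
Let {\rm(A1)--(A4)} hold with $\vec W^0=\vec W^D=0$. Then the system
\begin{align*}
 & \pa_tn=\diver(\na(nT)+n\na V),\qquad -\Delta V=\gamma(n-\dop),\\
 & \tfrac32\pa_t(nT)=\tfrac52\diver(\na(nT^2)+nT\na V)+(\na(nT)+n\na V)\cdot\na V
\end{align*}
with the conditions \eqref{1.bc} has a global weak solution in the sense of
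Theorem \ref{thm.ex}.
\end{corollary}

\begin{remark}\rm
Condition (A4) requires $(n^0)^{5/3}/T^0\in L^1(\dom)$, which is more than finite
physical entropy. We do not know whether finite entropy and energy suffice.
We do not prove uniqueness or exclude the formation of vacuum. Our approximation
differs from the scheme of \cite{JSZ16}, whose convergence is not claimed.
\qed
\end{remark}

\subsection{Key ideas}

The first idea concerns the field. The entropy production contains terms like
$|\na p+nE|^2/p$, which do not control the two summands separately. We show that it
dominates the sum of the separate squares, up to an exact term $2\na n\cdot E$.
By the Poisson equation, the integral of this term is bounded from below, as in
drift-diffusion theory \cite{GaGr86}. The same splitting works for the entropy
$nK^{2/3}$, which belongs to the family introduced by Harten for gas dynamics
\cite{Har83}. It gives a gradient bound for $n$ that survives at $T=0$. The lack of
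such a bound was the obstacle named in \cite{JSZ16}.

Second, the term $Q$ has to be controlled where the density is small and the
temperature is large. Nonlogarithmic entropies were used for this purpose in the
spinless, field-free case \cite{JuKr12,ZaJu15}. We show that
$\eps^{-1}p(KT^{9/2})^\eps$ is an entropy of the spin system for small $\eps$ of either
sign. Positive $\eps$ gives compactness for $t>0$, and negative $\eps$ rules out a loss
of energy at $t=0$.

Third, the boundary data are extended by superharmonic functions. This modifies the
harmonic extension known from the Navier--Stokes--Fourier system \cite{ChFe21} and
avoids any $H^2$ regularity for the mixed problem.

Finally, we use an implicit Euler scheme in the entropy variables, following
\cite{DGJ97,Jue15}. Instead of adding regularizing terms, we constrain these variables
to a compact convex set. The set is chosen such that the constraint is compatible
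with all the entropies above.

\section{Entropy structure}\label{sec.ent}

Throughout, $c,C>0$ denote generic constants, and $f\simeq g$ means $cg\le f\le Cg$.
Let $\U=\{(n,W):n>0,\ W>0\}$. For $u\in\U$, let $\theta_1\ge\theta_2>0$ be the
eigenvalues of $\Theta$, let $r=\theta_2/\theta_1$, and let $n_i,p_i,q_i$ be the
corresponding eigenvalues of $N,P,Q$. The weights
$$\nu_i=\frac{n_i}{2n},\qquad \pi_i=\frac{p_i}{2p},\qquad \kappa_i=\frac{q_i}{2q}$$
each sum to one over $i=1,2$, and they are at least $\frac12$ for $i=1$.
We have $T=\sum_i\nu_i\theta_i$ and
$nq/p^2=1+r^{3/2}(1-r)^2/(1+r^{5/2})^2\le 1+\frac4{27}$. Together with Jensen's
inequality, this gives
\begin{equation}\label{3.comp}
 T\le\theta_1\le2T,\qquad nT^{-3/2}\le K\le2nT^{-3/2},\qquad pT\le q\le\tfrac65pT.
\end{equation}
In particular, $p^2\le nq$, and
$$S:=KT^{9/2}\simeq nT^3=p^3/n^2\simeq q^2/p.$$

\subsection{Convex entropies}

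We introduce
$$
 \eta_0=n\log K-\tfrac52n,\qquad \eta_{2/3}=\tfrac32nK^{2/3}\simeq \frac{n^{5/3}}{T},
 \qquad \xi_\eps=\frac1\eps\,pS^\eps\quad(0<|\eps|\le\tfrac29).
$$
Up to a multiple of $n$, $\eta_0$ is the physical entropy density of \cite{JSZ16}.

\begin{lemma}[Convexity]\label{lem.conv}
The functions $\eta_0,\eta_{2/3},\xi_\eps$ are convex on $\U$, with gradients
\begin{gather*}
 \eta_0'=(\log K,-\Theta^{-1}),\qquad \eta_{2/3}'=K^{2/3}(4,-\Theta^{-1}),\\
 \xi_\eps'=S^\eps\Big(-2T,\big(3+\tfrac{2}{3\eps}\big)I-T\Theta^{-1}\Big).
\end{gather*}
The matrix part $\Phi$ of each gradient satisfies $\tr{({\mathcal L}W)\Phi}\ge0$.
\end{lemma}

\begin{proof}
The definitions of $K$ and $T$ give $n\,d\log K=\frac52dn-\tr{\Theta^{-1}dW}$ and
$p\,d\log T=dp-Tdn$, from which the gradients follow.
The function $\tr{P^{3/5}}$ is concave. Hence $m=\tr{P^{3/5}}^{5/3}$ is positively
homogeneous of degree one with convex superlevel sets, and thus concave. We have
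$$
 \eta_0=n\log n+\tfrac32n\log\frac nm-\tfrac52n,\qquad
 \eta_{2/3}=\frac{3n^{8/3}}{2m},\qquad
 pS^\eps=p^{1+9\eps/2}n^{-2\eps}m^{-3\eps/2}.
$$
The first two expressions are convex in $(n,m)$ and decreasing in $m$. For $\eps>0$, so
is the third one in $(p,n,m)$, since $1+\frac92\eps\ge1+2\eps+\frac32\eps$. For
$-\frac29\le\eps<0$, its exponents are nonnegative with sum at most one, so it is concave
and increasing in $m$. This proves the convexity. Finally, each $\Phi$ has the form
$c_1I+c_2\vec W\cdot\vec\sigma$ with $c_2\ge0$, since $-\Theta^{-1}$ is an increasing
function of $W$ for fixed $K$. Thus
$\tr{({\mathcal L}W)\Phi}=c_2|\vec W|^2/\tau_{\rm sf}\ge0$.
\end{proof}

We extend the entropies by continuity to $\{n>0,\ W\ge0,\ W\neq0\}$ and by zero to
$u=0$. For each of them, the inequality $f(u)-f(\bar u)\le f'(u)\cdot(u-\bar u)$
remains true for $u\in\U$ and $\bar u$ in the extended set.

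\subsection{Entropy production}

The following statements are algebraic relations between $u\in\U$, $\na u$, and an
arbitrary vector $E\in\R^d$. At a given point, we choose an orthonormal eigenbasis of
$\Theta$ and set
$$
 G=\na\log K,\qquad Y_i=\frac{(\na\Theta)_{ii}}{\theta_i},\qquad
 X_i=G+\tfrac52Y_i,\qquad \zeta=(\na\Theta)_{12}.
$$
We use the Daleckii--Krein formula \cite[Theorem V.3.3]{Bha97}. It states that
$\na f(\Theta)$ has the diagonal entries $f'(\theta_i)\theta_iY_i$ and the off-diagonal
entry $\zeta(f(\theta_1)-f(\theta_2))/(\theta_1-\theta_2)$, where the quotient means
$f'(\theta_1)$ if $\theta_1=\theta_2$. The quantity
$$\G=|G|^2+\sum_{i=1}^2\pi_i|Y_i|^2+\frac{|\zeta|^2}{\theta_1\theta_2}$$
does not depend on the choice of the basis. Since
$\nu_2\le r^{3/2}\le(2\pi_2)^{1/2}$, we have $\sum_i\nu_i|Y_i|\le C\sqrt\G$. This and
the above formula show that
\begin{equation}\label{3.grad}
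 \frac{|\na n|}{n}+\frac{|\na T|}{T}+\frac{|\na S|}{S}+\frac{|\na P|}{p}
 +\frac{|\na Q|}{q}\le C\sqrt\G .
\end{equation}
The off-diagonal entries of $\na Q$ and $-\na\Theta^{-1}$ contribute to
$-\tr{\na Q\cdot\na\Theta^{-1}}$ the amount
\begin{equation}\label{3.off}
 K\,\frac{\theta_1^{7/2}-\theta_2^{7/2}}{\theta_1-\theta_2}\,
 \frac{|\zeta|^2}{\theta_1\theta_2}\ge p\,\frac{|\zeta|^2}{\theta_1\theta_2}.
\end{equation}

\begin{lemma}[Splitting off the field]\label{lem.cold}
For $\alpha\in\{0,\frac23\}$,
$$
 \A(u,E;\eta_\alpha'(u))\ge cK^\alpha\Big(p\G+\frac nT|E|^2\Big)
 +\frac{2}{1+\alpha}\na(nK^\alpha)\cdot E.
$$
\end{lemma}

\begin{proof}
Let $F_i=E/\theta_i$. The off-diagonal entries are covered by \eqref{3.off}. The
diagonal entries contribute $K^\alpha p\sum_i\pi_iA_i$, where
\begin{align*}
 A_i&=(1+\tfrac52\alpha)(X_i+F_i)\cdot G+\tfrac52(X_i+Y_i+F_i)\cdot(Y_i-\alpha G)
 +(X_i+F_i)\cdot F_i\\
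 &=|X_i+F_i|^2-\tfrac52\alpha X_i\cdot Y_i+\big(\tfrac52+\tfrac{25}4\alpha\big)|Y_i|^2 .
\end{align*}
With $b_\alpha=(1+\frac52\alpha)/(1+\alpha)$, we have
$$
 \frac{2}{1+\alpha}\na(nK^\alpha)\cdot E
 =K^\alpha p\sum_i2\pi_iF_i\cdot(X_i-b_\alpha Y_i).
$$
The difference $A_i-2F_i\cdot(X_i-b_\alpha Y_i)$ equals
$$
 \big|X_i-\tfrac54\alpha Y_i\big|^2+|F_i+b_\alpha Y_i|^2
 +\big(\tfrac52+\tfrac{25}4\alpha-\tfrac{25}{16}\alpha^2-b_\alpha^2\big)|Y_i|^2 .
$$
The last coefficient is $\frac32$ for $\alpha=0$ and
$\frac{20}3-\frac{25}{36}-\frac{64}{25}>3$ for $\alpha=\frac23$. Hence this form is
positive definite in $(X_i,Y_i,F_i)$. It remains to note that
$p\pi_1|F_1|^2\ge n|E|^2/(4T)$.
\end{proof}

\begin{lemma}[High-temperature entropies]\label{lem.hot}
There exists $\eps_0\in(0,\frac1{18}]$ such that for $0<|\eps|\le\eps_0$,
$$\A(u,E;\xi_\eps'(u))\ge S^\eps\big(cq\G-C_\eps n|E|^2\big).$$
Moreover, the flux
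${\mathcal J}=(\na p+nE)\pa_n\xi_\eps+\frac52\tr{(\na Q+PE)\pa_W\xi_\eps}$ satisfies
$|{\mathcal J}|\le C_\eps S^\eps(q\sqrt\G+p|E|)$.
\end{lemma}

\begin{proof}
Set $X=\na\log p$ and $Y=\na\log T$. Then
\begin{equation}\label{3.dxi}
 S^{-\eps}\na\xi_\eps'=\big(-2TY,\ \tfrac23(\na\log S)I-\na(T\Theta^{-1})\big)
 +\eps(\na\log S)\big(-2T,\ 3I-T\Theta^{-1}\big).
\end{equation}

{\em Step 1: the principal part.} Let $E=0$. By \eqref{3.off}, the first term in
\eqref{3.dxi} contributes to $\A/(S^\eps pT)$ at least
${\mathcal P}+\frac52|\zeta|^2/(\theta_1\theta_2)$, where
$$
 {\mathcal P}=-2X\cdot Y+\mu\na\log S\cdot\na\log q
 +\tfrac52\sum_i\pi_i(Y_i-Y)\cdot\big(G+\tfrac72Y_i\big)
$$
and $\mu=5q/(3pT)\in[\frac53,2]$. We introduce $\Sigma=X+Y$,
$\widetilde Y=\sum_i\pi_iY_i$, $v=\sqrt{\pi_1\pi_2}\,(Y_1-Y_2)$, and
$$
 a=\frac{\pi_1-\nu_1}{\sqrt{\pi_1\pi_2}}=\frac{r^{1/4}(1-r)}{1+r^{3/2}},\qquad
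 b=\frac{\kappa_1-\pi_1}{\sqrt{\pi_1\pi_2}}=\frac{r^{5/4}(1-r)}{1+r^{7/2}}.
$$
Then $a\ge0$, $a^2\le r^{1/2}(1-r)\le\frac25$, and $0\le b\le r(1-r)\le\frac14$.
In particular, $a\le\frac23$, and $e:=\frac72b-\frac32a$ satisfies $|e|\le1$.
From $\sum_i\nu_iY_i=\widetilde Y-av$ and $\sum_i\kappa_iY_i=\widetilde Y+bv$,
we obtain
\begin{gather*}
 X=G+\tfrac52\widetilde Y,\qquad Y=\widetilde Y+\tfrac32av,\qquad
 \na\log q=\Sigma+ev,\qquad \na\log S=\Sigma+Y+\tfrac{15}4av,\\
 \sum_i\pi_i(Y_i-Y)\cdot\big(G+\tfrac72Y_i\big)
 =-\tfrac32av\cdot\big(\Sigma-\tfrac32av\big)+\tfrac72|v|^2.
\end{gather*}
Therefore,
\begin{align*}
 {\mathcal P}&=\mu|\Sigma|^2+2|Y|^2+(\mu-2)\Sigma\cdot Y+\mu e\,Y\cdot v
 +\big(\tfrac72\mu b+\tfrac34(3\mu-5)a\big)\Sigma\cdot v\\
 &\phantom{xx}{}+\big(\tfrac{35}4+\tfrac{45}8a^2+\tfrac{15}4\mu ae\big)|v|^2 .
\end{align*}
The moduli of the three mixed coefficients are at most $\frac13$, $2$, and $\frac94$.
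The last coefficient is at least $\frac{35}4-\frac{45}8(\mu-1)a^2\ge\frac{13}2$.
By Young's inequality,
$$
 {\mathcal P}\ge\big(\tfrac53-\tfrac16-1\big)|\Sigma|^2+\big(2-\tfrac16-1\big)|Y|^2
 +\big(\tfrac{13}2-1-\tfrac{81}{64}\big)|v|^2
 \ge\tfrac12\big(|\Sigma|^2+|Y|^2+|v|^2\big).
$$
Since $G$ and $\widetilde Y$ are bounded linear combinations of $\Sigma,Y,v$ and
$\sum_i\pi_i|Y_i|^2=|\widetilde Y|^2+|v|^2$, the first term in \eqref{3.dxi}
contributes at least $cS^\eps q\G$ to $\A$.

{\em Step 2: the remaining terms.} In addition to \eqref{3.grad}, we have
\begin{align*}
 |\tr{\Theta^{-1}\na Q}|&=p\Big|\sum_i\pi_i(X_i+Y_i)\Big|\le Cp\sqrt\G,\\
 |\tr{\Theta^{-1}\na P}|+|\tr{P\na\Theta^{-1}}|&\le n\sum_i\nu_i(|X_i|+|Y_i|)\le Cn\sqrt\G.
\end{align*}
Thus, for $E=0$, the second term in \eqref{3.dxi} contributes at most
$C|\eps|S^\eps q\G$ in modulus, which is absorbed if $\eps_0$ is small. By the same
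estimates, the terms in $\A$ that are linear in $E$ are bounded by
$C_\eps S^\eps p\sqrt\G|E|\le C_\eps S^\eps(q\G)^{1/2}(n|E|^2)^{1/2}$.
The quadratic term is
$-\tr{N\pa_W\xi_\eps}|E|^2\ge-C_\eps S^\eps n|E|^2$. Young's inequality gives the
first claim. The bound for ${\mathcal J}$ follows from the estimate for
$\tr{\Theta^{-1}\na Q}$, from \eqref{3.grad}, and from $T\tr{\Theta^{-1}P}=p$.
\end{proof}

\section{A priori estimates}\label{sec.apr}

Integrals without a specified domain are taken over $\dom$, and $\|\cdot\|_s$ is the
norm of $L^s(\dom)$. We write $\TT=H^1_D\cap L^\infty(\dom)$, also for vector- and
matrix-valued functions. We say that $v\in H^1(\dom)$ solves $-\Delta v=f$ if
$\int\na v\cdot\na\varphi=\int f\varphi$ for all $\varphi\in\TT$; this includes the
Neumann condition on $\Gamma_N$. Since $\frac85>\frac d2$, Stampacchia's estimate
\cite{Sta66} gives
\begin{equation}\label{4.stamp}
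 \|v\|_\infty\le\sup_{\Gamma_D}|v|+C\|f\|_{8/5}.
\end{equation}
We split $V=V_*+\gamma U$, where $-\Delta V_*=-\gamma\dop$, $V_*-V^D\in H^1_D$, and
$-\Delta U=n$, $U\in H^1_D$. Note that $U\ge0$ if $n\ge0$.

We call $u$ a {\em regular state} if $u-u^D\in H^1_D$ and $u$ takes values in a compact
subset of $\U$. Smooth functions of a regular state, as well as $U$ and $V$, belong to
$H^1(\dom)\cap L^\infty(\dom)$. This justifies all test functions below.
For a regular state, we define
\begin{gather*}
 \I=\int(p+n^{5/3})\G,\qquad \M=\int(n|E|^2+\gamma np),\qquad
 \NN=1+\int\Big(n+p+\frac{n^{5/3}}{T}+|E|^2\Big),\\
 D=1+\I+\M+\int\Big(q+\frac nT|E|^2\Big).
\end{gather*}
By \eqref{3.grad}, $\|\na\sqrt p\|_2^2+\|\na n^{5/6}\|_2^2\le C\I$. The constants in this
section do not depend on the state.

\subsection{Treatment of the boundary data}

\begin{lemma}[Caccioppoli inequality]\label{lem.cacc}
Let $v\in H^1(\dom)\cap L^\infty(\dom)$ solve $-\Delta v=f\in L^{8/5}(\dom)$. If
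$\varphi\in H^1(\dom)\cap L^\infty(\dom)$ and $|\varphi|\le M$ on $\Gamma_D$, then
$$
 \int\varphi^2|\na v|^2\le C\big(\|v\|_\infty^2+\|f\|_{8/5}^2\big)\|\na\varphi\|_2^2
 +2M^2\|\na v\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $\varphi_1=(|\varphi|-M)_+\in\TT$. The test function $v\varphi_1^2$ and Young's
inequality give
$\int\varphi_1^2|\na v|^2\le4\|v\|_\infty^2\|\na\varphi_1\|_2^2
+2\|v\|_\infty\|f\|_{3/2}\|\varphi_1\|_6^2$. We conclude with the Sobolev inequality in
$H_D^1$ and $\varphi^2\le2\varphi_1^2+2M^2$.
\end{proof}

Let $v$ be a fixed function as in the lemma. The choice $\varphi=n^{5/6}$ and
H\"older's inequality show that, for all regular states,
\begin{equation}\label{4.nv}
 \int n|\na v|^2\le\Big(\int n^{5/3}|\na v|^2\Big)^{3/5}\|\na v\|_2^{4/5}
 \le C(1+\I^{3/5}).
\end{equation}

\begin{lemma}[Superharmonic extension]\label{lem.lift}
Let $(\chi^D,B^D)\in H^1\cap L^\infty(\dom;\R\times\HH)$. Then there exists
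$\ell=(\chi,B)\in(\chi^D,B^D)+\TT$ such that, for all regular states,
$$\fa(u;\ell)\ge c\int q-C\big(\M+\NN+\I^{3/5}\big).$$
If $B^D\ge b_*I$ for a number $b_*$, then $B\ge b_*I$. If $(\chi^D,B^D)=0$, then
$\ell=(0,\psi I)$, where $\psi$ is smooth and positive in $\dom$.
\end{lemma}

\begin{proof}
Let $\chi$ and $B_0$ be harmonic with the given traces on $\Gamma_D$. They are bounded,
and $B_0\ge b_*I$ by the maximum principle, applied to $z^*B_0z$ for $z\in{\mathbb C}^2$.
Let $-\Delta\psi_1=1$ with $\psi_1=\frac12\tr{B_0^2}$ on $\Gamma_D$. Then
$\psi_0=\psi_1-\frac12\tr{B_0^2}\in\TT$ solves $-\Delta\psi_0=1+|\na B_0|^2$, where
$|\na B_0|^2=\sum_j\tr{(\pa_jB_0)^2}$. Hence $\psi_0\ge0$. We set
$\psi=\log(1+\psi_0)$ and $B=B_0+\psi I$. Then
$$
 -\Delta B=gI,\qquad g=\frac{1+|\na B_0|^2}{1+\psi_0}+|\na\psi|^2\in L^1(\dom),\qquad
 g\ge c(1+|\na B|^2).
$$
The last two claims of the lemma are now clear.

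Since $p-p^D\in\TT$, the integral $\int\na p\cdot\na\chi$ does not depend on $u$.
By \eqref{4.nv}, $|\int nE\cdot\na\chi|\le\M+C(1+\I^{3/5})$. Next, the test function
$Q-Q^D$ gives
$$
 \int\tr{\na Q\cdot\na B}=\int g(q-q^D)+\int\tr{\na Q^D\cdot\na B}\ge\int gq-C.
$$
The remaining terms in $\fa(u;\ell)$ are
$$
 \frac72\int\tr{P\na B}\cdot E-\int\na\tr{BP}\cdot E-\int\tr{NB}|E|^2
 +\int\tr{({\mathcal L}W)B}.
$$
As $p^2\le nq$, the first one is bounded by $\int gq+C\M$. By \eqref{2.poisson},
$$
 \int\na\tr{BP}\cdot E=\gamma\int\tr{B(P-P^D)}(n-\dop)+\int\na\tr{BP^D}\cdot E.
$$
This expression and the last two terms are bounded by $C(\M+\NN)$. Thus,
$\frac32\int gq\ge c\int q$ remains on the right-hand side.
\end{proof}

\subsection{Free energy}

Let $\eta=\eta_0+\eta_{2/3}$, and let $\ell$ be the extension of $-\eta'(u^D)$ from
Lemma \ref{lem.lift}. Its matrix part is uniformly positive definite. By
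\eqref{3.comp}, we have $n\log K\ge n\log n-\frac32n\log T$. Since $\log T$ grows
sublinearly and $n\log n$ superlinearly, we find that
\begin{equation}\label{4.low}
 \eta(u)+\ell\cdot u\ge c\big(|u|+\eta_{2/3}(u)\big)-C.
\end{equation}
For $\Lambda>0$, we define
$$
 \F(u)=\int\big(\eta(u)+\ell\cdot u\big)+\frac{\Lambda\gamma}{2}\|\na U\|_2^2+C_1,\qquad
 \phi^{\rm I}=\eta'(u)+\ell+(\Lambda\gamma U,0),
$$
where $C_1$ is so large that $\F\ge c\,\NN$. The functional $\F$ is convex. At a regular
state, its derivative is $\phi^{\rm I}\in\TT$.

\begin{lemma}[Free-energy production]\label{lem.free}
There exists $\Lambda>0$ such that $\fa(u;\phi^{\rm I})\ge cD-C\NN$ for all regular
states.
\end{lemma}

\begin{proof}
For $f=nK^\alpha\ge0$ with $\alpha\in\{0,\frac23\}$, equation \eqref{2.poisson} gives
$$
 \int\na f\cdot E=\gamma\int(f-f^D)(n-\dop)+\int\na f^D\cdot E\ge-C\NN,
$$
where we dropped $\gamma\int fn\ge0$. As $pK^{2/3}\simeq n^{5/3}$, Lemmas
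\ref{lem.conv} and \ref{lem.cold} imply that
$$\fa(u;\eta'(u))\ge c\,\I+c\int\frac nT|E|^2-C\NN.$$
Using $\gamma\na U=E-\na V_*$ and \eqref{4.nv} with $v=V_*$, we obtain
\begin{align*}
 \fa(u;(\gamma U,0))&=\gamma\int n(p-p^D)+\gamma\int\na p^D\cdot\na U
 +\int nE\cdot(E-\na V_*)\\
 &\ge\tfrac12\M-C\big(\NN+\I^{3/5}\big).
\end{align*}
We add these estimates and that of Lemma \ref{lem.lift}. We first choose $\Lambda$ large
to absorb the negative multiple of $\M$, and then absorb $\I^{3/5}$ by Young's
inequality.
\end{proof}

We fix this $\Lambda$. The next lemma shows that the field terms are of lower order than
the dissipation $D$.

\begin{lemma}[Interpolation]\label{lem.int}
Let $u$ be a regular state with $\NN\le C_0$. Then, with constants depending on $C_0$,
\begin{align}
 &\|n\|_{4/3}\le C,\qquad \|n\|_5^{5/3}+\|p\|_3+\|p\|_{5/3}^{5/3}\le CD,\label{4.int1}\\
 &\int(1+p+n^{5/3})^{7/10}|E|^2+\int np\le CD^{9/10}.\label{4.int2}
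\end{align}
In particular, $\M+\NN+\I^{3/5}\le CD^{9/10}$. Furthermore, for $0<\beta\le\frac1{18}$,
\begin{equation}\label{4.int3}
 \int\big(pS^\beta+nS^\beta|E|^2\big)\le CD,\qquad
 \int S^{-\beta}\big(q+n|E|^2\big)\le CD^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{4.int1} follow from $n^{4/3}=(n^{5/3}/T)^{1/2}p^{1/2}$, from the
Sobolev inequality for $n^{5/6}$ and $\sqrt p$, and from
$\|p\|_{5/3}^{5/3}\le\|p\|_1^{2/3}\|p\|_3$. Hence
$$\|n\|_{8/5}\le\|n\|_{4/3}^{17/22}\|n\|_5^{5/22}\le CD^{3/22}\le CD^{1/7},$$
and $\|V\|_\infty\le CD^{1/7}$ by \eqref{4.stamp}. Lemma \ref{lem.cacc} with $v=V$ and
$\varphi\in\{\sqrt p,n^{5/6}\}$ yields $\int(1+p+n^{5/3})|E|^2\le CD^{9/7}$. The first
part of \eqref{4.int2} follows from H\"older's inequality for the measure $|E|^2dx$.
For the second part, we use
$$
 \int np\le\|n\|_5\|p\|_{5/4}\le\|n\|_5\|p\|_1^{7/10}\|p\|_3^{3/10}\le CD^{9/10}.
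$$
The first estimate in \eqref{4.int3} is a consequence of
$$
 pS^\beta\simeq p^{1-\beta}q^{2\beta}\le1+q+p^{5/3},\qquad
 nS^\beta\simeq n^{1-2\beta}p^{3\beta}\le(1+p+n^{5/3})^{7/10}.
$$
Finally, $S^{-\beta}q\simeq q^{1-2\beta}p^\beta$ and
$nS^{-\beta}\le C(1+n)^{1-3\beta}(n/T)^{3\beta}$. By H\"older's inequality, the two terms
in the second estimate are bounded by $CD^{1-2\beta}$ and
$CD^{9(1-3\beta)/10+3\beta}$, and both exponents are at most $1-\beta$.
\end{proof}

\section{Existence analysis}\label{sec.ex}

We prove Theorem \ref{thm.ex} in six steps. Let $\eps=\eps_0$ be as in Lemma
\ref{lem.hot}.

\medskip
{\em Step 1: the constraint.} The map $u\mapsto w=\eta_0'(u)$ is a diffeomorphism from
$\U$ onto ${\mathcal O}=\{(w_1,-A):w_1\in\R,\ A>0\}$. In these variables,
$n=e^{w_1}\tr{A^{-3/2}}$ and $p=e^{w_1}\tr{A^{-5/2}}$, so that
$$\frac{\pa n}{\pa w}=u,\qquad \frac{\pa p}{\pa w}=\big(p,\tfrac52Q\big).$$
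The function $n(w)=w\cdot u-\eta_0(u)$ is the Legendre transform of $\eta_0$ and hence
convex. With the symmetric matrix $L(w)=\pa^2p/\pa w^2$, we have
$\A(u,0;\phi)=\na\phi\cdot L(w)\na w$. Lemma \ref{lem.cold} with $\alpha=0$ and $E=0$
shows that $L(w)$ is positive definite.

For $0<\delta\le1$ and $R\ge1$, we set
$$
 u_*=\delta(1,I),\qquad \Psi(w)=n(w)-u_*\cdot w,\qquad
 {\mathcal O}_R=\{w\in{\mathcal O}:\Psi(w)\le R\}.
$$
The function $\Psi$ is convex, and $\Psi'(w)=u-u_*$. By Jensen's inequality,
$w_1\le\log n+\frac32\log\tr{A}$, and hence $\Psi\ge\frac12(n+\delta\tr{A})-1$.
On ${\mathcal O}_R$, we therefore have $n\le4R$, and $A$ and $w_1$ are bounded from
above. Moreover, $w_1\ge-R/\delta$, and so $A^{-1}$ is bounded too. Thus
${\mathcal O}_R$ is a compact convex subset of ${\mathcal O}$.

By \eqref{4.stamp}, $\|U\|_\infty\le C_UR$ whenever $0\le n\le4R$, where $C_U$ depends
only on $\dom$ and $\Gamma_D$. We fix $\delta$ such that
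$\Lambda\gamma C_U\delta\le\frac18$. For a small time step $h>0$, we choose
$$R=h^{-2(1+\eps)/\eps}.$$
Then $w^D=\eta_0'(u^D)$ takes values in ${\mathcal O}_R$.

\medskip
{\em Step 2: the approximate problem.} We start from $u_h^0$, defined by $u_h^0=u^0$
where $\xi_\eps(u^0)\le1/h$ and $u_h^0=0$ elsewhere. By (A4), $u_h^0\to u^0$ a.e.\ and
in $L^1(\dom)$, and $\F(u_h^0)\le C$. In the recursion, the state with index $k=0$
is $u_h^0$. Given $u^{k-1}\in L^1(\dom)$, we look for $w^k$ in
$$
 {\mathcal K}={\mathcal C}\cap(w^D+H_D^1),\qquad
 {\mathcal C}=\{w\in L^2(\dom):w\in{\mathcal O}_R\mbox{ a.e.}\},
$$
such that the regular state $u^k=u(w^k)$ satisfies
\begin{equation}\label{5.vi}
 \RR_k(v-w^k)\ge0\quad\mbox{for all }v\in{\mathcal K},\qquad
 \RR_k(\phi):=\frac1h\int(u^k-u^{k-1})\cdot\phi+\fa(u^k;\phi).
\end{equation}
For $\Phi\in\TT$, the Poisson equation gives
\begin{equation}\label{5.joule}
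 \int\tr{\Phi\na P}\cdot E=\gamma\int\tr{\Phi P}(n-\dop)-\int\tr{P\na\Phi}\cdot E.
\end{equation}
Hence $\RR_k(\phi)=\int(\na\phi\cdot L(w^k)\na w^k+f_1[w^k]\cdot\na\phi
+f_0[w^k]\cdot\phi)$ for $\phi\in\TT$, where
$$
 f_1[w]=\big(nE,\tfrac72PE\big),\qquad
 f_0[w]=\frac{u-u^{k-1}}{h}+\big(0,\ {\mathcal L}W-N|E|^2-\gamma(n-\dop)P\big).
$$
The maps $f_1:{\mathcal C}\to L^2(\dom)$ and $f_0:{\mathcal C}\to L^1(\dom)$ are bounded
and continuous. For $\bar w\in{\mathcal C}$, let ${\mathcal S}\bar w$ be the minimizer
over ${\mathcal K}$ of
$$
 J_{\bar w}(v)=\int\Big(\tfrac12\na v\cdot L(\bar w)\na v+f_1[\bar w]\cdot\na v
 +f_0[\bar w]\cdot v\Big).
$$
It exists and is unique, since $L$ is uniformly positive definite on ${\mathcal O}_R$
and ${\mathcal K}$ is convex, closed, and bounded in $L^\infty(\dom)$. Comparison with
$w^D$ shows that ${\mathcal S}({\mathcal C})$ is bounded in $H^1(\dom)$.
Let $\bar w_j\to\bar w$ in ${\mathcal C}$ and, for a subsequence,
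${\mathcal S}\bar w_j\rightharpoonup w$ in $H^1(\dom)$. Then
$J_{\bar w}(w)\le\liminf_jJ_{\bar w_j}({\mathcal S}\bar w_j)\le J_{\bar w}(v)$ for all
$v\in{\mathcal K}$, so $w={\mathcal S}\bar w$. Thus
${\mathcal S}:{\mathcal C}\to{\mathcal C}$ is continuous and compact. By Schauder's
theorem, it has a fixed point, and this point solves \eqref{5.vi}.

We use \eqref{5.vi} only through the following consequence. Let
$\dom_k=\{\Psi(w^k)\ge R/2\}$. Then
\begin{equation}\label{5.rule}
 \phi\in\TT,\quad (u^k-u_*)\cdot\phi\ge c_\phi>0\mbox{ in }\dom_k
 \quad\Longrightarrow\quad\RR_k(\phi)\le0.
\end{equation}
Indeed, $\Psi(w^k-\tau\phi)\le\Psi(w^k)-\tau(u^k-u_*)\cdot\phi+C_{R,\phi}\tau^2$, so
$w^k-\tau\phi\in{\mathcal K}$ for small $\tau>0$.

\medskip
{\em Step 3: the free-energy estimate.} A subscript $k$ means that a functional is
evaluated at $u^k$. We drop the index $k$ from pointwise quantities.
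Since $(u-u_*)\cdot\eta_0'(u)=\Psi(w)+\eta_0(u)$, the convexity of $\eta_{2/3}$ and
$nU\ge0$ give
$$
 (u-u_*)\cdot\phi^{\rm I}\ge\Psi(w)+\eta(u)+\ell\cdot u-C-\Lambda\gamma\delta\|U\|_\infty.
$$
By \eqref{4.low} and the choice of $\delta$, we obtain for small $h$
\begin{equation}\label{5.act1}
 (u-u_*)\cdot\phi^{\rm I}\ge\frac R4+c\big(|u|+\eta_{2/3}(u)\big)\quad\mbox{in }\dom_k.
\end{equation}
Hence $\RR_k(\phi^{\rm I})\le0$. The convexity of $\F$ and Lemma \ref{lem.free} yield
$\F_k-\F_{k-1}+chD_k\le Ch\F_k$.

Let $t_k=kh$. We fix $t_*>0$ and consider the indices $k\ge1$ with $t_k\le t_*+1$.
From now on, constants may depend on $t_*$, but not on $h$ or $k$. The discrete
Gronwall lemma gives
\begin{equation}\label{5.est1}
 \max_k\,(\F_k+\NN_k)+\sum_khD_k\le C.
\end{equation}
In particular, Lemma \ref{lem.int} applies to every $u^k$.

\medskip
{\em Step 4: the high-temperature estimate.} Let $\widetilde\ell$ be the extension of
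$-\xi_\eps'(u^D)$ from Lemma \ref{lem.lift}, and set
$$
 H(u)=\int\big(\xi_\eps(u)+\widetilde\ell\cdot u\big)+M\F(u),\qquad
 \phi^{\rm II}=\xi_\eps'(u)+\widetilde\ell+M\phi^{\rm I}\in\TT .
$$
By convexity,
$(u-u_*)\cdot(\xi_\eps'(u)+\widetilde\ell)\ge\xi_\eps(u)-C(1+|u|)$. We have
$\xi_\eps\ge cp^{1+\eps}$ if $n\le p$, and $\eta_{2/3}\ge cn^{5/3}$ if $n\ge p$.
For a sufficiently large constant $M$, inequality \eqref{5.act1} and Young's inequality
therefore imply that
\begin{equation}\label{5.act2}
 (u-u_*)\cdot\phi^{\rm II}\ge c\big(R+|u|^{1+\eps}\big)
 \ge cR^{\eps/(1+\eps)}(1+|u|)=\frac{c}{h^2}(1+|u|)\quad\mbox{in }\dom_k.
\end{equation}
Thus $\rho_k:=-\RR_k(\phi^{\rm II})\ge0$. The convexity of $H$ and Lemmas
\ref{lem.conv}, \ref{lem.hot}, \ref{lem.lift}, \ref{lem.free}, and \ref{lem.int} give
$$\frac{H_k-H_{k-1}}{h}+c\int S^\eps q\G+\rho_k\le CD_k.$$
We multiply this inequality by $ht_k$ and sum over $k$. Note that
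$$\sum_{k=1}^mt_k(H_k-H_{k-1})=t_mH_m-h\sum_{k=0}^{m-1}H_k\ge-C,$$
because $H_m\ge-C$, $H_0\le C/h$, and $H_k\le CD_k$ for $k\ge1$ by \eqref{4.int3}.
The function $\omega=(S^\eps pT)^{1/2}$ has fixed boundary values on $\Gamma_D$, and
$|\na\omega|^2\le CS^\eps q\G$ by \eqref{3.grad}. With the Poincar\'e inequality, we
arrive at
\begin{equation}\label{5.est2}
 \sum_kht_k\Big(\int S^\eps q(1+\G)+\rho_k\Big)\le C.
\end{equation}

This estimate shows that the constraint disappears in the limit. Let $\phi\in\TT$ satisfy
$(u^k-u_*)\cdot\phi\ge-\lambda(1+|u^k|)$ for some $\lambda>0$. By \eqref{5.act2}, we can
apply \eqref{5.rule} to $\phi+C\lambda h^2\phi^{\rm II}$. With $e_k=Ch^2\rho_k$, this gives
\begin{equation}\label{5.res}
 \RR_k(\phi)\le\lambda e_k,\qquad\mbox{where }\sum_khe_k\le Ch
\end{equation}
by \eqref{5.est2} and $t_k\ge h$. In particular,
$|\RR_k(\phi)|\le C\|\phi\|_\infty e_k$ for all $\phi\in\TT$.

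Let $\phi\in C_0^\infty(\dom)$. We move the derivatives from $p$ and $Q$ to $\phi$ and use
\eqref{5.joule}, the inequality $p|E|\le q+n|E|^2$, and Lemma \ref{lem.int} to find that
\begin{equation}\label{5.dt}
 \Big|\int(u^k-u^{k-1})\cdot\phi\Big|
 \le Ch\|\phi\|_{C^2}\Big(\int q^k+D_k^{9/10}+e_k\Big).
\end{equation}

\medskip
{\em Step 5: the initial layer.} Let $u_h(t)=u^k$ for $t\in(t_{k-1},t_k]$, and define
$q_h$, $E_h$, etc.\ accordingly. We claim that
\begin{equation}\label{5.layer}
 \Upsilon:=\lim_{t\to0}\limsup_{h\to0}\int_0^t\!\int q_h=0.
\end{equation}
Let $(0,\psi I)\in\TT$ be the extension of zero from Lemma \ref{lem.lift}. We use it in
\eqref{5.res} and sum over $k\le m$. By \eqref{5.est1} and H\"older's inequality,
$\sum_{k\le m}hD_k^{1-\beta}\le Ct_m^\beta$ for $0<\beta<1$. Hence, by Lemmas
\ref{lem.lift} and \ref{lem.int},
\begin{equation}\label{5.lay1}
 c\sum_{k\le m}h\int q^k\le\frac32\int\psi(p_h^0-p^m)+C\big(t_m^{1/10}+h\big).
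\end{equation}
It remains to bound $\int\psi p^m$ from below.

Let $0<\beta\le\eps_0$, and let $\vartheta\in C_0^\infty(\dom)$ satisfy
$\vartheta^2\le\psi$. Consider $\phi=\vartheta^2\xi_{-\beta}'(u^k)\in\TT$. By convexity
and $|\xi_{-\beta}(u)|\le C_\beta(1+|u|)$, it satisfies the hypothesis of \eqref{5.res}
with $\lambda$ independent of $h$ and $k$. Moreover,
$$
 \A(u,E;\phi)=\vartheta^2\A(u,E;\xi_{-\beta}'(u))+2\vartheta\na\vartheta\cdot{\mathcal J}.
$$
Lemmas \ref{lem.conv} and \ref{lem.hot}, Young's inequality, and \eqref{4.int3} show that
$$
 \fa(u^k;\phi)\ge-C_{\beta,\vartheta}\int S^{-\beta}(q+n|E|^2)
 \ge-C_{\beta,\vartheta}D_k^{1-\beta}.
$$
We sum \eqref{5.res} over $k\le m$ and use the convexity of $\xi_{-\beta}$. For the
function $f_\beta(u)=pS^{-\beta}=-\beta\xi_{-\beta}(u)$, this yields
$$
 \int\vartheta^2f_\beta(u^m)\ge\int\vartheta^2f_\beta(u_h^0)
 -C_{\beta,\vartheta}\big(t_m^\beta+h\big).
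$$
By \eqref{3.comp}, $f_\beta\le p^{1-3\beta}n^{2\beta}\le p+\beta(2n+1)$. Thus
$\int\psi p^m\ge\int\vartheta^2f_\beta(u^m)-C\beta$, with $C$ independent of $\beta$ and
$\vartheta$. We insert these bounds into \eqref{5.lay1} and let $h\to0$ and then $t\to0$:
$$
 c\,\Upsilon\le\frac32\int\big(\psi p^0-\vartheta^2f_\beta(u^0)\big)+C\beta.
$$
By (A4) and dominated convergence, $f_\beta(u^0)\to p^0$ in $L^1(\dom)$ as $\beta\to0$.
Letting finally $\vartheta^2\to\psi$ pointwise proves \eqref{5.layer}.

\medskip
{\em Step 6: the limit $h\to0$.} Let $0<t_0<t_*$, $\dom_*=\dom\times(0,t_*)$, and
$\dom_*'=\dom\times(t_0,t_*)$. We pass to subsequences without relabeling them.

By \eqref{5.est1} and \eqref{4.int1}, $(n_h)$ is bounded in
$L^\infty(0,t_*;L^{4/3}(\dom))$, $(p_h)$ is bounded in $L^\infty(0,t_*;L^1(\dom))$ and
$L^{5/3}(\dom_*)$, and $(n_h^{5/6})$ and $(\sqrt{p_h})$ are bounded in
$L^2(0,t_*;H^1(\dom))$. By \eqref{3.grad},
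$|\na n|\le Cn^{1/6}(n^{5/3}\G)^{1/2}$ and $|\na P|\le Cp^{1/2}(p\G)^{1/2}$. Hence
$(u_h)$ is bounded in $L^{5/4}(0,t_*;W^{1,5/4}(\dom))$. By \eqref{5.dt}, the total
variation of $u_h$ in time, with values in $H^{-4}(\dom)$, is bounded. Consequently,
$$\|u_h(\cdot+\tau)-u_h\|_{L^1(0,t_*-\tau;H^{-4}(\dom))}\le C\tau.$$
We apply \cite[Theorem 5]{Sim87}. It states that a bounded set in $L^1(0,t_*;X_0)$
whose time translates converge uniformly in $L^1(0,t_*-\tau;X_2)$ is relatively
compact in $L^1(0,t_*;X_1)$, provided that $X_0\subset X_1\subset X_2$ are Banach spaces
and the first embedding is compact. It follows that
$$u_h\to u\quad\mbox{in }L^1(\dom_*)\mbox{ and a.e.},\qquad
 \na u_h\rightharpoonup\na u\quad\mbox{in }L^{5/4}(\dom_*).$$
Clearly, $n\ge0$ and $W\ge0$. As $n_h^{8/3}/p_h$ and $p_h^2/n_h\le q_h$ are bounded in
$L^1(\dom_*)$, Fatou's lemma shows that $\{n=0\}=\{p=0\}$ up to a null set. The map
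$u\mapsto N$ is continuous off the vacuum and $|N|\le Cn$. Hence $N_h\to N$ a.e.

By interpolation, $n_h\to n$ in $L^2(0,t_*;L^{6/5}(\dom))$. Therefore $E_h\to E$ in
$L^2(\dom_*)$ and a.e., and \eqref{2.poisson} holds. By \eqref{4.int2},
$n_h^{7/6}|E_h|^2$ is bounded in $L^1(\dom_*)$. Splitting into the sets where $n_h$ is
large and where it is bounded, we see that $(1+n_h)|E_h|^2$ is equi-integrable. Thus
\begin{equation}\label{5.nE}
 \sqrt{1+n_h}\,E_h\to\sqrt{1+n}\,E\ \mbox{ in }L^2(\dom_*),\qquad
 N_h|E_h|^2\to N|E|^2,\ \ n_hE_h\to nE\ \mbox{ in }L^1(\dom_*).
\end{equation}

Next, we identify the limit of $(Q_h)$. By \eqref{5.est2},
$S_h^\eps q_h\simeq q_h^{1+2\eps}p_h^{-\eps}$ is bounded in $L^1(\dom_*')$. For every
measurable set $O\subset\dom_*'$, H\"older's inequality then gives
$$\iint_Oq_h\le C\Big(\iint_Op_h^{1/2}\Big)^{2\eps/(1+2\eps)}.$$
Hence $(q_h)$ is equi-integrable in $\dom_*'$, and it tends to zero in $L^1$ on the
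vacuum set. Off this set, $Q_h\to Q(u)$ a.e. We conclude that $Q_h\to Q$ in
$L^1(\dom_*')$. Since $p|E|\le(q\,n|E|^2)^{1/2}$, also $P_hE_h\to PE$ in $L^1(\dom_*')$.
Furthermore,
$$
 q^{(1+2\eps)/(1+\eps)}\le q^{1+2\eps}p^{-\eps}+p,\qquad
 |\na Q|\le C(S^\eps q\G)^{1/2}(p+q)^{(1-\eps)/2}.
$$
Therefore, $(Q_h)$ is bounded, and converges weakly, in $L^s(t_0,t_*;W^{1,s}(\dom))$
with $s=2/(2-\eps)\le\frac54$. The traces of $u_h$, $Q_h$, and $V_h$ on $\Gamma_D$ pass to the
limit.

The last term to consider is $\na P_h\cdot E_h$. We observe that
$$p^2\le C(1+n)(p+S^\eps q).$$
This is clear if $p\le1$ or $T\le1$. Otherwise, $S\ge pT^2\ge1$ and $p^2\le nq$.
By \eqref{3.grad}, \eqref{5.est1}, and \eqref{5.est2}, the sequence
$\na P_h/\sqrt{1+n_h}$ is thus bounded in $L^2(\dom_*')$. Its weak limit is
$\na P/\sqrt{1+n}$, because $\sqrt{1+n_h}$ converges strongly in $L^2(\dom_*)$.
Together with \eqref{5.nE}, this shows that
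$$\na P_h\cdot E_h\rightharpoonup\na P\cdot E\quad\mbox{in }L^1(\dom_*').$$

Let $\phi$ be as in \eqref{2.weak}, with support in $\overline\dom\times(t_0,t_*)$.
We use $\pm\phi(t)$ in \eqref{5.res} and integrate in time:
$$
 \bigg|\int_0^\infty\!\!\int u_h(t)\cdot\frac{\phi(t+h)-\phi(t)}{h}\,dt
 -\int_0^\infty\fa(u_h;\phi)\,dt\bigg|\le Ch\|\phi\|_{L^\infty}
$$
for small $h$. The convergences above allow us to pass to the limit, which gives
\eqref{2.weak}. The scheme does not depend on $t_0$ and $t_*$, so a diagonal argument
provides a solution on $(0,\infty)$. The bounds in (i) follow from \eqref{5.est1},
\eqref{5.est2}, and lower semicontinuity.

For $\phi\in C_0^\infty(\dom)$, the function $t\mapsto\int u(t)\cdot\phi$ has a
continuous representative on $(0,\infty)$ by \eqref{2.weak}. Summing \eqref{5.dt} and
letting $h\to0$, we obtain for small $t>0$
$$
 \Big|\int(u(t)-u^0)\cdot\phi\Big|
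 \le C_\phi\Big(\limsup_{h\to0}\int_0^{2t}\!\!\int q_h+t^{1/10}\Big).
$$
By \eqref{5.layer}, the right-hand side tends to zero as $t\to0$. This proves (iii).

Finally, if $\vec W^0=\vec W^D=0$, we carry out Step 2 in the subspace
$\R\times\R I$ of $\R\times\HH$. All test functions in Steps 3--5 built from the
entropies and the extensions then take values in this subspace. We obtain a solution
of \eqref{1.n}, \eqref{1.w0}, \eqref{1.V} with $\vec W=0$, and \eqref{1.w} holds
trivially. The proof of Theorem \ref{thm.ex} is complete. \qed

\end{document}
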